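\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\rf#1{\left\lceil#1\right\rceil}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{\bf Large prime factors of Piatetski-Shapiro numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker, Banks, Br\"udern, Shparlinski and Weingartner showed that the
largest prime factor of $\fl{n^c}$ is infinitely often greater than
$n^{\theta(c)-\eps}$ for a certain function $\theta(c)$. We increase
their exponent for every $c\in[\tfrac{24979}{20803},2)$. In particular,
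one can take $\theta(c)\ge\tfrac12$ for $c\le\tfrac{23}{15}$, and
$\theta(c)\ge\tfrac14$ for non-integer $c\le\tfrac94$. The main tool is
an elementary bound for the gaps between the fractional parts of a smooth
function. It also yields a bound for the least $n$ such that $\fl{n^c}$
lies in a given residue class.
\end{abstract}

\section{Introduction}

We write $\fl{t}$ for the integer part of $t$, and $P(m)$ for the largest
prime factor of an integer $m\ge2$.

It is expected that each \emph{Piatetski-Shapiro sequence}
$$
\bigl(\fl{n^c}\bigr)_{n\in\N}\qquad(c>1,~c\notin\N)
$$
contains infinitely many primes. Rivat and Wu~\cite{RW} proved this for
$c<\tfrac{243}{205}$. For larger $c$ one may ask instead for an exponent
$\theta(c)$ such that, for every $\eps>0$, the inequality
\begin{equation}
\label{eq:main}
P(\fl{n^c})>n^{\theta(c)-\eps}
\end{equation}
has infinitely many solutions $n$. To our knowledge the best exponents so
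far are those of Baker, Banks, Br\"udern, Shparlinski and
Weingartner~\cite{BBBSW}, who sharpened work of Abud and of Arkhipov and
Chubarikov. On the interval $[\tfrac{24979}{20803},2)$ the exponent of
\cite[Theorem~1]{BBBSW} is decreasing and piecewise linear; it equals
$3-2c$ for $c\le\tfrac{112}{87}$ and $(3-c)/6$ for $c\ge\tfrac53$. We
improve it at every point of this interval.

\begin{theorem}
\label{thm:1}
For $c\in[\tfrac{24979}{20803},2)$, the inequality~\eqref{eq:main} has
infinitely many solutions with
$$
\theta(c)=\begin{cases}
(15-9c)/7&\quad\text{if $\tfrac{24979}{20803}\le c\le\tfrac{47}{38}$;}\\
(4-c)/5&\quad\text{if $\tfrac{47}{38}\le c\le\tfrac{26}{19}$;}\\
(14-c)/24&\quad\text{if $\tfrac{26}{19}\le c\le\tfrac{34}{23}$;}\\
2-c&\quad\text{if $\tfrac{34}{23}\le c\le\tfrac32$;}\\
1/2&\quad\text{if $\tfrac32\le c\le\tfrac{23}{15}$;}\\
(59-30c)/26&\quad\text{if $\tfrac{23}{15}\le c\le\tfrac{337}{200}$;}\\
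(12-5c)/11&\quad\text{if $\tfrac{337}{200}\le c\le\tfrac{57}{32}$;}\\
(15-7c)/9&\quad\text{if $\tfrac{57}{32}\le c\le\tfrac{51}{28}$;}\\
1/4&\quad\text{if $\tfrac{51}{28}\le c<2$.}
\end{cases}
$$
\end{theorem}

\noindent Here are some values, rounded to three places.
\begin{center}
\begin{tabular}{c|cccccc}
$c$&$5/4$&$4/3$&$3/2$&$5/3$&$7/4$&$c\to2$\\ \hline
\cite[Theorem~1]{BBBSW}&0.500&0.392&0.320&0.222&0.208&0.167\\
Theorem~\ref{thm:1}&0.550&0.533&0.500&0.346&0.295&0.250
\end{tabular}
\end{center}
For $c<\tfrac{24979}{20803}=1.2007\cdots$ the exponent recorded
in~\cite{BBBSW} is $2-c$. However, the proposition in \S6 of that paper,
applied to the indicator function of the primes, already gives the
exponent $1$, and we add nothing in that range.

For $c>2$, \cite[Theorem~2]{BBBSW} gives an exponent of order $c^{-2}$
with an unspecified constant. To state our result, define a continuous
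function $\rho$ on $[1,\infty)$ by putting, for $k=1,2,3,\ldots$,
\begin{equation}
\label{eq:rho}
\rho(c)=\min\left\{\frac1{2^k},\,\frac{k+1-c}{2^k-1}\right\}
\qquad\Bigl(k-\frac12+\frac1{2^k}\le c\le k+\frac12+\frac1{2^{k+1}}\Bigr).
\end{equation}
Thus $\rho(c)$ equals $\tfrac14$ on $[\tfrac74,\tfrac94]$, $(3-c)/3$ on
$[\tfrac94,\tfrac{21}8]$, and $\tfrac18$ on $[\tfrac{21}8,\tfrac{25}8]$.

\begin{theorem}
\label{thm:2}
For every $c>2$, $c\notin\N$, there are infinitely many $n$ with
$$
P(\fl{n^c})\gg n^{\rho(c)}.
$$
\end{theorem}

\noindent We prove Theorem~\ref{thm:1} in
\S\S\ref{sec:res}--\ref{sec:lpf} and Theorem~\ref{thm:2} in
\S\ref{sec:res}.

For comparison, inserting an exponent pair $(\kappa,\lambda)$ in the
argument used in~\cite{BBBSW} for $c\ge\tfrac53$ leads to the exponent
$1-\lambda-(c-1)\kappa$. As $c\to2$, Bourgain's pair~\cite{Bou} gives
$\tfrac4{21}$. To reach $\tfrac14$ in this way one would need a pair
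strong enough to imply $\zeta(\tfrac12+it)\ll t^{1/8+\eps}$.

Our main tool is the following result, whose proof uses no exponential
sums.

\begin{theorem}
\label{thm:3}
Let $k\ge2$, $N\ge1$ and $F\ge N^{3k/4}$. Let $f$ be a real function with
$k+1$ continuous derivatives on $[N,2N]$ such that
$$
|f^{(k)}(x)|\asymp FN^{-k},\qquad |f^{(k+1)}(x)|\asymp FN^{-k-1}
\qquad(N\le x\le2N).
$$
Then for every $\tau\in\R$ there is an integer $n\in[N,2N]$ with
$$
\|f(n)-\tau\|\ll\bigl(N^{-1}+FN^{-k-1}\bigr)^{1/2^k}.
$$
The implied constant depends only on $k$ and on the constants in the
hypothesis.
\end{theorem}

\noindent Here $\|t\|$ is the distance from $t$ to $\Z$. The proof is in
\S\ref{sec:gaps}.

In \S\ref{sec:res} we apply Theorem~\ref{thm:3} to the distribution of
$\fl{n^c}$ in residue classes, a subject that goes back to Rieger and to
Deshouillers~\cite{Des}.

\begin{theorem}
\label{thm:4}
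Fix $c>1$, $c\notin\N$. For all integers $q\ge1$ and $r$ there is a
natural number $n\ll q^{1/\rho(c)}$ such that
$$
\fl{n^c}\equiv r\pmod q.
$$
For $\tfrac{337}{200}\le c<2$ one may replace $\rho(c)$ by the function
$\theta(c)$ of Theorem~\ref{thm:1}.
\end{theorem}

The method of~\cite{BBBSW} counts all $n\le x$ for which
$p\mid\fl{n^c}$. For $c\ge\tfrac{47}{38}$ we look only for one such $n$,
at a place where the curve $y=x^c/p$ crosses a line of lattice points, or
a similar curve of higher degree, at a very small angle. In its simplest
form this is the device that Bambah and Chowla~\cite{BC} used for the
gaps between sums of two squares. Deshouillers, Drmota and
M\"ullner~\cite{DDM} controlled the Taylor coefficients of $x^c$ to find
long runs of even values of $\fl{n^c}$, and Wijaya~\cite{Wij} recently
used tangents of integral slope for the same purpose. In those papers the
modulus is fixed. For $c\le\tfrac{47}{38}$ we use a different argument,
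which combines Chebyshev's method with an upper bound sieve in the manner
of Goldfeld~\cite{Gol}.

These results remain far from the conjectured exponent $\theta(c)=c$.
Also, $\rho(c)$ decays exponentially, so Theorem~\ref{thm:2} is of
interest only for moderate $c$; we have not been able to improve the
order $c^{-2}$ as $c\to\infty$.

\section{Notation and preliminaries}
\label{sec:not}

We put $\e(t)=e^{2\pi it}$, $\{t\}=t-\fl t$ and $\psi(t)=\{t\}-\tfrac12$,
and $m\sim M$ means $M<m\le2M$. The letter $p$ denotes a prime, $\eps$ is
a sufficiently small positive number, and $\gamma=1/c$. Implied constants
may depend on $c$, $\eps$ and other fixed exponents unless we say
otherwise.

Vaaler's approximation~\cite{Vaa} shows that for real $t_1,\ldots,t_K$
and $J\ge1$,
\begin{equation}
\label{eq:vaaler}
\sum_{k\le K}\psi(t_k)\ll\frac KJ+\sum_{h\le J}\frac1h
\biggl|\sum_{k\le K}\e(ht_k)\biggr|.
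\end{equation}

\begin{lemma}
\label{lem:small}
Let $J\ge3$ be an integer, and suppose that $\{t_k\}\ge2/J$ for all
$k\le K$. Then
$$
\sum_{h\le J}\biggl|\sum_{k\le K}\e(ht_k)\biggr|\gg K.
$$
\end{lemma}

\begin{proof}
We have $\|t_k-1/J\|\ge1/J$ for each $k$, so this is
Baker~\cite[Theorem~2.2]{Bak}.
\end{proof}

For the next two lemmas, fix real $\alpha,\beta$ with
$\alpha\beta(\beta-1)\ne0$, let $F\ge1$ and $H,A,M\ge\tfrac12$, and put
$$
E(h,a,m)=\e\Bigl(F\,\frac hH\Bigl(\frac aA\Bigr)^\alpha
\Bigl(\frac mM\Bigr)^\beta\Bigr).
$$
We consider sums
\begin{equation}
\label{eq:S}
S=\sum_{h\sim H}\sum_{a\sim A}\sum_{m\sim M}y(h,a)\,z(m)\,E(h,a,m),
\qquad|y(h,a)|,\,|z(m)|\le1.
\end{equation}

\begin{lemma}
\label{lem:RS}
$(i)$ We have
$$
S\ll(HAM)^{1+\eps}\Bigl(\Bigl(\frac F{HAM^2}\Bigr)^{1/4}
+(HA)^{-1/4}+M^{-1/2}+F^{-1/2}\Bigr).
$$
$(ii)$ With the maximum taken over subintervals $\cI$ of $(M,2M]$, we have
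$$
\sum_{h\sim H}\sum_{a\sim A}\max_{\cI}\biggl|\sum_{m\in\cI}E(h,a,m)\biggr|
\ll(HAM)^{1+\eps}\Bigl(\Bigl(\frac F{HAM^2}\Bigr)^{1/4}
+M^{-1/2}+F^{-1}\Bigr).
$$
\end{lemma}

\begin{proof}
These are Theorems~1 and~3 of Robert and Sargos~\cite{RS}.
\end{proof}

The next bound comes from an argument of Heath-Brown~\cite{HB}.

\begin{lemma}
\label{lem:HB}
Suppose that $\beta\notin\Z$. Let $j\ge2$ be a fixed integer,
$1\le K\le HA$, and $\cL=\log(8FHA)$. Then
$$
|S|^2\ll(HAM)^2\cL\,\Bigl(\frac K{HA}+\frac KF
+\Bigl(\frac F{KM^j}\Bigr)^{1/(2^j-2)}\Bigr).
$$
\end{lemma}

\begin{proof}
Put $R=HA$ and $w=w(h,a)=(h/H)(a/A)^\alpha$. Divide the pairs $(h,a)$
into $O(K)$ classes, in each of which $w$ varies by at most $1/K$. By
Cauchy's inequality,
$$
|S|^2\ll KM\sum_{|w-w'|\le1/K}
\biggl|\sum_{m\sim M}\e\bigl(F(w-w')(m/M)^\beta\bigr)\biggr|,
$$
where $w'=w(h',a')$ and the outer sum is over quadruples $(h,a,h',a')$.
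By van der Corput's estimate \cite[Theorem~2.9]{GK} and the trivial
bound, the inner sum is
$$
\ll M\Delta+\frac M{1+F|w-w'|},\qquad
\Delta=\Bigl(\frac F{KM^j}\Bigr)^{1/(2^j-2)}.
$$
By Fouvry and Iwaniec~\cite[Lemma~1]{FI}, for any $\sigma>0$ there are
$O(R\cL+\sigma R^2)$ quadruples with $|w-w'|\le\sigma$. Splitting the
range of $|w-w'|$ dyadically and using $K\le R$, we obtain
$$
|S|^2\ll KM^2\cL\,\bigl(\Delta R^2/K+R+R^2/F\bigr),
$$
which is the stated bound.
\end{proof}

\section{Fractional parts of smooth functions}
\label{sec:gaps}

If one Taylor coefficient of a function is an integer at some point, then
the next lower coefficient, after an integer polynomial has been removed,
varies slowly near that point. The following lemma iterates this remark.
Put $C_2=3$ and $C_k=1+(k-2)!+C_{k-1}$ for $k\ge3$.

\begin{lemma}
\label{lem:descent}
Let $k\ge2$, $B\ge1$ and $0<\mu\le1$. Suppose that $\phi$ has $k$
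continuous derivatives on $\cI=[\xi,\xi+C_k\mu^{-1/2}]$, and that
$$
\frac{\phi^{(k-1)}(\xi)}{(k-1)!}\in\Z,\qquad
\mu\le|\phi^{(k)}(y)|\le B\mu\quad(y\in\cI).
$$
Then for every $\tau\in\R$ there is an integer $y\in\cI$ with
$\|\phi(y)-\tau\|\ll_{k,B}\mu^{1/2^{k-1}}$.
\end{lemma}

\begin{proof}
Subtracting an integer multiple of $y^{k-1}$ changes neither
$\phi^{(k)}$ nor the values of $\phi$ modulo one at the integers. We may
therefore assume that $\phi^{(k-1)}(\xi)=0$. With $Y=\mu^{-1/2}\ge1$, the
mean value theorem gives
\begin{equation}
\label{eq:slow}
\mu^{1/2}\le|\phi^{(k-1)}(y)|\le BC_k\mu^{1/2}
\qquad(\xi+Y\le y\le\xi+C_kY).
\end{equation}

If $k=2$, then $\phi$ changes by at least $1$ on $[\xi+Y,\xi+2Y]$. Hence
$\phi(y_0)\equiv\tau\pmod1$ for some real $y_0$ in this interval. The
integer $y=\rf{y_0}$ lies in $\cI$, and
$\|\phi(y)-\tau\|\le3B\mu^{1/2}$ by~\eqref{eq:slow}.

If $k\ge3$, then $\phi^{(k-2)}/(k-2)!$ changes by at least $1$ on the
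interval $[\xi+Y,\xi+Y+(k-2)!\,Y]$, so it is an integer at some point
$\xi'$ there. Since $\mu^{-1/4}\le Y$, the bounds~\eqref{eq:slow} hold
throughout $[\xi',\xi'+C_{k-1}\mu^{-1/4}]$. The result follows by
induction, with $(k-1,BC_k,\mu^{1/2},\xi')$ in place of $(k,B,\mu,\xi)$.
\end{proof}

When $F$ is small compared with $N^k$, the coefficient $f^{(k)}/k!$ is
never an integer. We get around this by passing to an arithmetic
progression. The choice of its residue class compensates for the loss
caused by its modulus.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\lambda$ be the minimum of $|f^{(k+1)}|$ on $[N,2N]$, so that
$\lambda\asymp FN^{-k-1}$. Put
$$
t=\rf{\Bigl(\frac{2\,k!}{\lambda N}\Bigr)^{1/k}},\qquad
\Lambda=t^k\lambda.
$$
Then $2\,k!/N\le\Lambda\ll\lambda+N^{-1}$, and it suffices to find $n$
with $\|f(n)-\tau\|\ll\Lambda^{1/2^k}$. We may assume that $\Lambda\le1$
and that $N$ is large, the assertion being trivial otherwise. If $t>1$,
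then $\Lambda\asymp N^{-1}$ and $t\ll NF^{-1/k}\le N^{1/4}$. Thus in every
case
\begin{equation}
\label{eq:t}
t\ll\Lambda^{-1/4}.
\end{equation}

On $[N,3N/2]$ the function $t^kf^{(k)}/k!$ does not vanish, and it changes
by at least $\Lambda N/(2\,k!)\ge1$. Hence it equals a nonzero integer
$u$ at some point $x_1$ of this interval. If $t>1$, then
$u\ll\Lambda N\ll1$. So, whether or not $t=1$, we have
$$
g=\gcd(ku,t)\ll1.
$$

Put $f_1(x)=f(x)-u(x/t)^k$, $\mu=\Lambda^{1/2}$ and $L=1/\mu$. Let $K$ be
a large constant. As $L\le N^{1/2}$, the interval
$\cI=[x_1+L,x_1+KL]$ lies in $[N,2N]$. Since $f_1^{(k)}(x_1)=0$ and
$f_1^{(k+1)}=f^{(k+1)}$, we have
\begin{equation}
\label{eq:f1}
\mu\le t^k|f_1^{(k)}(x)|\ll K\mu\qquad(x\in\cI).
\end{equation}
It follows that $t^kf_1^{(k-1)}/(k-1)!$ changes by at least $g$ on
$[x_1+L,x_1+L+g\,(k-1)!\,L]$. At some point $x_2$ of this interval it
therefore equals an integer $w$ divisible by $g$. We can then choose an
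integer $s$ with
$$
kus+w\equiv0\pmod t.
$$

Now consider
$$
\phi(y)=f(s+ty)-uy^k=f_1(s+ty)+u\bigl((y+s/t)^k-y^k\bigr),
$$
and let $\xi=(x_2-s)/t$. Then
$$
\phi^{(k)}(y)=t^kf_1^{(k)}(s+ty),\qquad
\frac{\phi^{(k-1)}(\xi)}{(k-1)!}=\frac{w+kus}t\in\Z.
$$
For $\xi\le y\le\xi+C_k\mu^{-1/2}$, the bound~\eqref{eq:t} gives
$$
0\le s+ty-x_2\le C_kt\Lambda^{-1/4}\ll L,
$$
with an implied constant independent of $K$. Hence $s+ty\in\cI$ if $K$ is
large enough. By~\eqref{eq:f1} and Lemma~\ref{lem:descent}, some integer
$y$ in this range satisfies
$$
\|f(s+ty)-\tau\|=\|\phi(y)-\tau\|\ll\mu^{1/2^{k-1}}=\Lambda^{1/2^k}.
$$
We take $n=s+ty$.
\end{proof}

\section{On the least value of $\fl{n^c}$ in a residue class}
\label{sec:res}

For $1<c<2$ we write $\beta=1/(c-1)$ from now on. The congruence
$\fl{n^c}\equiv r\pmod q$ requires $\{n^c/q\}$ to lie in an interval of
length $1/q$. The next proposition replaces this by a condition in which
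the interval is much longer.

\begin{proposition}
\label{prop:tangent}
Fix $c\in(1,2)$. Let $q,u,v\in\N$ with $\gcd(u,v)=1$, let $r\in\Z$, and
put $\xi=(qv/cu)^\beta$. Suppose that $4u^2\le\xi^{2-c}$ and
\begin{equation}
\label{eq:tangent}
\Bigl\{(1-\gamma)v\xi+\frac{ur}q\Bigr\}
\le\frac{c-1}{64}\cdot\frac{\xi^{2-c}}{uq}.
\end{equation}
Then $\fl{n^c}\equiv r\pmod q$ for some integer $n\in[\xi,2\xi]$.
\end{proposition}

\begin{proof}
Let $G=(1-\gamma)v\xi+ur/q$ and $b=\fl G$, and put
$$
\Phi(x)=x^c-q\,\frac{vx-b}u-r.
$$
Since $c\xi^{c-1}=qv/u$, we have $\Phi'(\xi)=0$ and
$\Phi(\xi)=-(q/u)\{G\}\le0$. Also,
$$
\tfrac12(c-1)\xi^{c-2}\le\Phi''(x)\le2\xi^{c-2}\qquad(\xi\le x\le2\xi).
$$
Let $W=\xi^{2-c}/4u$, so that $u\le W\le\xi/2$. Then
$$
\Phi(\xi+W)-\Phi(\xi)\ge\frac{c-1}4\,\xi^{c-2}W^2
=\frac{c-1}{64}\cdot\frac{\xi^{2-c}}{u^2}\ge\frac qu\{G\},
$$
so $\Phi$ has a zero $x_0$ in $[\xi,\xi+W]$. Let $n$ be the integer in
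$[x_0,x_0+u)$ with $vn\equiv b\pmod u$, and put $m=(vn-b)/u$. On
$[\xi,\xi+2W]$ we have $0\le\Phi'(x)\le4W\xi^{c-2}=1/u$. Hence
$0\le\Phi(n)<1$, which says that $\fl{n^c}=qm+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Let $C$ be a sufficiently large constant depending on $c$. We may assume
that $q$ is large in terms of $C$, since $q$ can be replaced by a bounded
multiple of itself.

\underline{\sc Case 1}: $1<c\le\tfrac74$. Here
$\rho(c)=\min\{\tfrac12,2-c\}$. Let $N=Cq^{1/\rho(c)}$, and take
$$
(u,v)=\begin{cases}
\bigl(1,\rf{cN^{c-1}/q}\bigr)&\quad\text{if $q\le cN^{c-1}$;}\\
\bigl(\fl{q/(cN^{c-1})},1\bigr)&\quad\text{otherwise.}
\end{cases}
$$
Then $N\le\xi\le2^\beta N$ and
$$
\frac{\xi^{2-c}}{uq}\ge\min\Bigl\{\frac{N^{2-c}}q,\frac N{q^2}\Bigr\}
\ge C^{2-c}.
$$
Thus the right side of~\eqref{eq:tangent} exceeds $1$. As $u\le q$, we
also have $4u^2\le\xi^{2-c}$, and Proposition~\ref{prop:tangent} gives the
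result.

\underline{\sc Case 2}: $c>\tfrac74$. Choose $k\ge2$ as
in~\eqref{eq:rho}, let $N=Cq^{1/\rho(c)}$, and apply Theorem~\ref{thm:3}
with $f(x)=x^c/q$, $F=N^c/q$ and $\tau=(r+\tfrac12)/q$. This is
permissible because $c\notin\N$ and
$$
F\ge N^{c-\rho(c)}\ge N^{k-1/2}\ge N^{3k/4}.
$$
By~\eqref{eq:rho},
$$
N^{-1}+FN^{-k-1}\le\bigl(C^{-1}+C^{c-k-1}\bigr)q^{-2^k}.
$$
Since $c<k+1$ and $C$ is large, we obtain $n\le2N$ with
$\|n^c/q-\tau\|<1/2q$. For this $n$ we have $\fl{n^c}\equiv r\pmod q$.

\underline{\sc Case 3}: the last assertion. We have $\theta(c)=\rho(c)$
for $\tfrac{51}{28}\le c<2$, so suppose that
$\tfrac{337}{200}\le c\le\tfrac{51}{28}$. Then
$$
\theta(c)=\min\bigl\{(12-5c)/11,\,(15-7c)/9\bigr\}.
$$
Let $N=Cq^{1/\theta(c)}$ and $A=cN^{c-1}/q$. Since
$\tfrac13\le c-1-\theta(c)\le\tfrac47$ and $q$ is large, we have
$1\le A\le N^{4/5}$. We use Proposition~\ref{prop:tangent} with $u=1$ and
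$v\in[A,2A]$, so that $\xi=N(v/A)^\beta$ lies in $[N,2^\beta N]$. It
suffices to find an integer $v$ in this range with $\{f(v)\}\le\eta$,
where
$$
f(v)=(1-\gamma)AN(v/A)^{1+\beta}+\frac rq,\qquad
\eta=\frac{c-1}{64}\cdot\frac{N^{2-c}}q.
$$
As $2<1+\beta<3$ and $AN\ge A^{9/4}$, Theorem~\ref{thm:3} applies on
$[A,2A]$ with $k=3$ and $F=AN$. It provides an integer $v$ with
$$
\Bigl(\frac{\|f(v)-\eta/2\|}{\eta}\Bigr)^8
\ll\frac{A^{-1}+NA^{-3}}{\eta^8}
\ll\frac{q^9}{N^{15-7c}}+\frac{q^{11}}{N^{12-5c}}\le\frac2C,
$$
where the implied constants do not depend on $C$. Hence
$\|f(v)-\eta/2\|<\eta/2$, and so $\{f(v)\}\le\eta$.
\end{proof}

Taking $r=0$ and letting $q$ run through the primes, we obtain
Theorem~\ref{thm:2}. We also obtain Theorem~\ref{thm:1} for $c=\tfrac32$
and for $c\in[\tfrac{337}{200},2)$.

\section{Large prime factors of $\fl{n^c}$}
\label{sec:lpf}

For smaller $c$ we gain by averaging condition~\eqref{eq:tangent} over the
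modulus.

\begin{proposition}
\label{prop:most}
Fix $c\in[\tfrac{47}{38},\tfrac{337}{200}]$ with $c\ne\tfrac32$. Let $N$
be large, and put $\theta=\theta(c)-\eps$ and $Q=N^\theta$. There is a
number $\delta=\delta(c,\eps)>0$ such that all but $O(QN^{-\delta})$ of
the integers $q\sim Q$ divide $\fl{n^c}$ for some $n\asymp N$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:tangent} with $r=0$, $q\sim Q$, and a pair
$(u,v)$ that depends on an integer $a\sim A$. The parameters are as
follows.
$$
\begin{array}{c|ccccc}
&(u,v)&A&\alpha&X&H_0\\ \hline
c<3/2&(a,1)&QN^{1-c}&-\beta&N&Q^2N^{-1}\\
c>3/2&(1,a)&Q^{-1}N^{c-1}&1+\beta&AN&QN^{c-2}
\end{array}
$$
In both rows $\xi\asymp N$, and $A$ and $H_0$ are positive powers of $N$
because $\eps$ is small. The condition $4u^2\le\xi^{2-c}$ holds for large
$N$; in the first row this follows from $2\theta<c$. The right side
of~\eqref{eq:tangent} is $\asymp H_0^{-1}$, and
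$$
(1-\gamma)v\xi=c_0X(a/A)^\alpha(q/Q)^\beta,\qquad
c_0=(1-\gamma)c^{-\beta}.
$$

Let $\cE$ be the set of $q\sim Q$ for which~\eqref{eq:tangent} fails for
every $a\sim A$. It suffices to show that $\#\cE\ll QN^{-\delta}$. By
Lemma~\ref{lem:small}, with a suitable integer $J\asymp H_0$,
$$
A\,\#\cE\ll\sum_{h\le J}\biggl|\sum_{a\sim A}\sum_{q\in\cE}
\e\bigl(hc_0X(a/A)^\alpha(q/Q)^\beta\bigr)\biggr|\ll|S|\log N.
$$
Here $S$ is a sum of the form~\eqref{eq:S} with $\tfrac12\le H\ll H_0$,
$M=Q$ and $F=c_0HX$. We must show that $S/AQ$ is bounded by a negative
power of $N$.

\underline{\sc Case 1}: $\tfrac{47}{38}\le c\le\tfrac{26}{19}$. By
Lemma~\ref{lem:RS}$\,(i)$,
\begin{align*}
\frac S{AQ}&\ll N^\eps\bigl((H_0^3/A)^{1/4}+H_0Q^{-1/2}
+(H_0/N)^{1/2}\bigr)\\
&=N^\eps\bigl(N^{(5\theta+c-4)/4}+N^{3\theta/2-1}+N^{\theta-1}\bigr)
\ll N^{-\eps/4},
\end{align*}
since $\theta=(4-c)/5-\eps<\tfrac35$.

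In the other two cases we shall see that $A/H_0\ge N^\eps$. We can then
apply Lemma~\ref{lem:HB} with $K=AH_0^{-1}N^{-\eps}$, which satisfies
$1\le K\le HA$. As $X\ge A$, this gives
\begin{equation}
\label{eq:var}
\Bigl|\frac S{AQ}\Bigr|^2\ll
\bigl(N^{-\eps}+(N^\eps Z_j)^{1/(2^j-2)}\bigr)\log N,
\qquad Z_j=\frac{H_0^{2^{j+1}-2}X}{AQ^j}.
\end{equation}

\underline{\sc Case 2}: $\tfrac{26}{19}\le c<\tfrac32$. Here
$2<\beta<3$ and $\theta(c)=\min\{2-c,(14-c)/24\}$. Therefore
$$
A/H_0=N^{2-c-\theta}\ge N^\eps,\qquad
Z_3=N^{24\theta+c-14}\le N^{-24\eps},
$$
and we use~\eqref{eq:var} with $j=3$.

\underline{\sc Case 3}: $\tfrac32<c\le\tfrac{337}{200}$. Here
$1<\beta<2$ and $\theta(c)=\min\{\tfrac12,(59-30c)/26\}$. Therefore
$$
A/H_0=N^{1-2\theta}\ge N^\eps,\qquad
Z_4=N^{26\theta+30c-59}\le N^{-26\eps},
$$
and we use~\eqref{eq:var} with $j=4$.
\end{proof}

There are $\gg Q/\log Q$ primes $q\sim Q$, so for large $N$ one of them is
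not exceptional. This proves Theorem~\ref{thm:1} for the values of $c$ in
Proposition~\ref{prop:most}.

It remains to treat $c\le\tfrac{47}{38}$. Write
$$
T_d=\#\{n\le x:d\mid\fl{n^c}\}=\frac xd+R_d.
$$
The following estimate is implicit in \cite[\S5]{BBBSW}; we include the
proof.

\begin{lemma}
\label{lem:level}
Fix $c\in(1,\tfrac32)$ and let $z=x^{3-2c-\eps}$. Then
$\sum_{d\le z}|R_d|\ll x^{1-\delta}$ for some $\delta=\delta(c,\eps)>0$.
\end{lemma}

\begin{proof}
The number of $n$ with $\fl{n^c}=k$ is
$\fl{-k^\gamma}-\fl{-(k+1)^\gamma}$. Summing over $k=dm\le x^c$, we find
that
$$
R_d=\sum_{m\le x^c/d}\bigl(\psi(-(dm+1)^\gamma)-\psi(-(dm)^\gamma)\bigr)
+O(1).
$$
Split the variables into $O(\log^2x)$ ranges $d\sim D$, $m\sim M$ with
$D\le z$ and $DM\le x^c$. Let $\eta=\eps/20$ and $J=DMx^{\eta-1}$. A range
with $J<1$ contributes $O(x^{1-\eta})$ trivially. Otherwise we
apply~\eqref{eq:vaaler}. For $h\le J$, partial summation in $m$ replaces
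$\e(h(dm+1)^\gamma)$ by $\e(h(dm)^\gamma)$ at the cost of a factor
$\ll1+J(DM)^{\gamma-1}\ll x^\eta$. We then use
Lemma~\ref{lem:RS}$\,(ii)$ for each dyadic range $h\sim H$, with
$F=H(DM)^\gamma$. The contribution of $d\sim D$, $m\sim M$ is thus
\begin{align*}
&\ll x^{1-\eta}+x^{2\eta}DM
\Bigl(\Bigl(\frac{(DM)^\gamma}{DM^2}\Bigr)^{1/4}+M^{-1/2}
+(DM)^{-\gamma}\Bigr)\\
&\ll x^{1-\eta}+x^{2\eta}\bigl(x^{c/2+1/4}z^{1/4}+x^{c/2}z^{1/2}
+x^{c-1}\bigr)\ll x^{1-\eta}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1} for
$\tfrac{24979}{20803}\le c\le\tfrac{47}{38}$]
Put $s=3-2c$ and $\sigma=(5c-6)/7$. In the present range,
$$
\theta=\theta(c)=s+\sigma,\qquad c=2s+7\sigma,\qquad0<\sigma\le s/20.
$$
It suffices to show that for all large $x$ some $n\le x$ has
$P(\fl{n^c})>x^\theta$. Suppose that this fails for a large $x$. Below,
the constants in $O(\eps)$ depend only on~$c$.

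Let $z=x^{s-\eps}$, and write $\fl{n^c}=k_n\ell_n$, where $\ell_n$ is the
product of the prime factors that exceed $z$, counted with multiplicity.
By \cite[Theorem~5]{BBBSW}, which holds for $1<c<\tfrac{149}{87}$, we have
$\sum_pT_p\log p>(c-\eps)x\log x$. By Lemma~\ref{lem:level}, the primes
$p\le z$ contribute $x\log z+O(x)$ to this sum. Hence
\begin{equation}
\label{eq:lower}
\sum_{n\le x}\log\ell_n\ge(s+7\sigma+O(\eps))\,x\log x.
\end{equation}

Since $z^3>x^c$, each $\ell_n$ has at most two prime factors. If it has at
most one, then $\ell_n\le x^\theta$. If it has two and $n>x/\log x$, then
$z^2<\ell_n\le x^{2\theta}$, so that $k=k_n$ lies in the short range
\begin{equation}
\label{eq:k}
x^{5\sigma-\eps}\le k\le x^{7\sigma+2\eps};
\end{equation}
moreover $\ell_n\le x^c/k=x^\theta\cdot x^{s+6\sigma}/k$. Let $U_k$ be the
number of $n\le x$ such that $k\mid\fl{n^c}$ and $\fl{n^c}/k$ has no prime
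factor $p\le z$. Then
\begin{equation}
\label{eq:upper}
\sum_{n\le x}\log\ell_n\le\theta x\log x
+\sum_kU_k\log(x^{s+6\sigma}/k)+O(x),
\end{equation}
where $k$ runs over~\eqref{eq:k}. Selberg's sieve
\cite[Theorem~3.2]{HR}, applied to the integers $\fl{n^c}/k$ with the
primes below $(z/k)^{1/2}$, gives
$$
U_k\le\frac{2x}{k\log(z/k)}+\sum_{d\le z/k}3^{\omega(d)}|R_{kd}|,
$$
where $\omega(d)$ is the number of distinct prime factors of $d$. By
Lemma~\ref{lem:level} and the divisor bound, the remainders contribute
$O(x)$ to~\eqref{eq:upper}. In the range~\eqref{eq:k} we have
$$
\frac{\log(x^{s+6\sigma}/k)}{\log(z/k)}
\le\frac{s-\sigma}{s-7\sigma}+O(\eps)\le\frac{19}{13}+O(\eps),
\qquad\sum_k\frac1k\le(2\sigma+O(\eps))\log x.
$$
Comparing~\eqref{eq:lower} with~\eqref{eq:upper}, we conclude that
$$
6\sigma\le\tfrac{76}{13}\,\sigma+O(\eps).
$$
As $\sigma>0$ and $\tfrac{76}{13}<6$, this is false for small $\eps$. The
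proof of Theorem~\ref{thm:1} is now complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak}
R.~C.~Baker, \emph{Diophantine inequalities}, Clarendon Press, Oxford,
1986.

\bibitem{BBBSW}
R.~C.~Baker, W.~D.~Banks, J.~Br\"udern, I.~E.~Shparlinski and
A.~J.~Weingartner, Piatetski-Shapiro sequences, \emph{Acta Arith.}
\textbf{157} (2013), 37--68; numbering as in arXiv:1203.5884.

\bibitem{BC}
R.~P.~Bambah and S.~Chowla, On numbers which can be expressed as a sum of
two squares, \emph{Proc. Nat. Inst. Sci. India} \textbf{13} (1947),
101--103.

\bibitem{Bou}
J.~Bourgain, Decoupling, exponential sums and the Riemann zeta function,
\emph{J. Amer. Math. Soc.} \textbf{30} (2017), 205--224.

\bibitem{Des}
J.-M.~Deshouillers, Sur la r\'epartition des nombres $[n^c]$ dans les
progressions arithm\'etiques, \emph{C. R. Acad. Sci. Paris S\'er. A}
\textbf{277} (1973), 647--650.

\bibitem{DDM}
J.-M.~Deshouillers, M.~Drmota and C.~M\"ullner, Coprimality of consecutive
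elements in a Piatetski-Shapiro sequence, in \emph{Number theory in memory
of Eduard Wirsing}, Springer, Cham, 2023, 91--98.

\bibitem{FI}
\'E.~Fouvry and H.~Iwaniec, Exponential sums with monomials,
\emph{J. Number Theory} \textbf{33} (1989), 311--333.

\bibitem{Gol}
M.~Goldfeld, On the number of primes $p$ for which $p+a$ has a large prime
factor, \emph{Mathematika} \textbf{16} (1969), 23--27.

\bibitem{GK}
S.~W.~Graham and G.~Kolesnik, \emph{Van der Corput's method of exponential
sums}, Cambridge University Press, Cambridge, 1991.

\bibitem{HR}
H.~Halberstam and H.-E.~Richert, \emph{Sieve methods}, Academic Press,
London, 1974.

\bibitem{HB}
D.~R.~Heath-Brown, The Pjatecki\u\i--\v Sapiro prime number theorem,
\emph{J. Number Theory} \textbf{16} (1983), 242--266.

\bibitem{RW}
J.~Rivat and J.~Wu, Prime numbers of the form $[n^c]$,
\emph{Glasg. Math. J.} \textbf{43} (2001), 237--254.

\bibitem{RS}
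O.~Robert and P.~Sargos, Three-dimensional exponential sums with
monomials, \emph{J. Reine Angew. Math.} \textbf{591} (2006), 1--20.

\bibitem{Vaa}
J.~D.~Vaaler, Some extremal functions in Fourier analysis,
\emph{Bull. Amer. Math. Soc.} \textbf{12} (1985), 183--216.

\bibitem{Wij}
L.~P.~Wijaya, Large gaps between Piatetski-Shapiro primes, preprint, 2026,
arXiv:2611.25290.

\end{thebibliography}

\end{document}
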